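\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Characterization of Plane Eigenschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beorchia, Galuppi and Venturello determined which sets of $d^2-d+1$ points in the projective plane are eigenschemes of ternary tensors of order $d$. We give a short proof of their theorem, valid also for non-reduced schemes. It rests on linear algebra and on the theorems of B\'ezout and Max Noether for two plane curves. As a consequence, we recover the birational description of the variety of eigenschemes of ternary forms.
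\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of tensors were defined by Lim \cite{Lim} and Qi \cite{Qi}. Any three non-collinear points of $\p^2$ are the eigenpoints of a $3\times 3$ matrix, but the eigenpoints of a tensor of high order are in very special position. This note is about the conditions that they satisfy.

Let $S=\C[x_0,x_1,x_2]$ and $x=(x_0,x_1,x_2)$. Contracting a tensor in $(\C^3)^{\otimes d}$ with $d-1$ copies of $x$ gives a triple of forms of degree $d-1$. Every triple arises in this way, and the eigenpoints depend only on the triple. Hence by a \emph{tensor of order $d$} we mean an element of $S_{d-1}^{\oplus 3}$.

\begin{definition}
The \emph{eigenscheme} of a tensor $T=(g_0,g_1,g_2)$ is the subscheme $E(T)\subseteq\p^2$ cut out by the entries of
\[
x\times T=(x_1g_2-x_2g_1,\ x_2g_0-x_0g_2,\ x_0g_1-x_1g_0).
\]
For a symmetric tensor, that is, a form $f\in S_d$, we set $E(f)=E(\nabla f)$.
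\end{definition}

A general tensor of order $d$, symmetric or not, has $d^2-d+1$ reduced eigenpoints; see \cite{CS} and \cite[Theorem 2.1]{ASS}. Abo, Seigal and Sturmfels described the possible configurations for $d=3$ in \cite[Theorem 5.1]{ASS}. Beorchia, Galuppi and Venturello did so for every $d$ in \cite[Theorems 5.5 and 6.4]{BGV}, and our aim is a simple proof of their result. We write $I_Z$ for the saturated ideal of a subscheme $Z$, and $I_Z(t)$ for its part of degree $t$. Curves may be reducible or non-reduced.

\begin{thmx}\label{thm: main}
Let $d\ge 3$ and let $Z\subseteq\p^2$ be a zero-dimensional subscheme of degree $d^2-d+1$. There is a tensor $T$ of order $d$ with $E(T)=Z$ if and only if
\begin{enumerate}
\item\label{cond: net} $\dim I_Z(d)=3$,
\item\label{cond: lines} $\deg(Z\cap L)\le d$ for every line $L$, and
\item\label{cond: curves} $\deg(Z\cap C)<kd$ for every curve $C$ of degree $k\in\{2,\dots,d-1\}$.
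\end{enumerate}
\end{thmx}

When $Z$ is a set of points, $\deg(Z\cap C)$ is the number of them lying on $C$, and this is the third theorem in the introduction of \cite{BGV}. That paper also remarks that the conditions remain sufficient for non-reduced $Z$.

In \cite{BGV}, necessity comes from the Hilbert--Burch resolution and from the fibers of the Laguerre morphism on the blow-up of $\p^2$ along $Z$. The latter method is extended to $\p^n$, for irreducible curves, in \cite[Section 5]{BGV2}. Sufficiency is proved by computing the numerical character of $Z$ in the sense of Gruson and Peskine \cite{GP}. This takes a splitting theorem of Ellia and Peskine \cite{EP}, together with formulas relating the character to the graded Betti numbers.

There is a parallel literature on foliations, since zero-dimensional eigenschemes are the singular schemes of plane foliations of degree $d-1$ (see \cite[Section 3.2]{AF}). Campillo and Olivares \cite{CO} had characterized these schemes in their study of polarity and Cayley--Bacharach theorems. Criteria in terms of the minimal free resolution appear in \cite[Proposition 5.2]{ASS} and \cite{PM}.

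Our proof occupies Sections \ref{sec: basic} and \ref{sec: characterization}. We keep from \cite{BGV} the plan of building the tensor from a linear syzygy, but we use no numerical characters, free resolutions, blow-ups or Cayley--Bacharach theorems. Instead we apply one elementary bound, Lemma \ref{lem: bound}, several times. It yields condition \eqref{cond: net}, rules out fixed components, produces the syzygy, and shows that the tensor has no eigenpoints besides $Z$. The necessity of condition \eqref{cond: curves} becomes a divisibility argument. In Section \ref{sec: forms} we deduce in a few lines a second result of that paper, namely \cite[Proposition 3.6 and Corollary 3.8]{BGV}.

\begin{thmx}\label{thm: forms}
Let $d\ge 3$ and $q=x_0^2+x_1^2+x_2^2$. Set $K=\C q^{d/2}$ for even $d$ and $K=0$ for odd $d$. If $f\in S_d$ is general and $g\in S_d$, then $E(g)=E(f)$ if and only if $g\in\C^*f+K$. The variety parametrizing the eigenschemes of general forms of degree $d$ is birational to $\p(S_d/K)$, so it is rational of dimension $\binom{d+2}{2}-1-\dim K$.
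\end{thmx}

\section{Basic results on nets of plane curves}\label{sec: basic}

This section contains three lemmas, one on base loci and two on linear syzygies. We allow a zero-dimensional scheme to be empty, and we take the following standard facts for granted.
\begin{itemize}
\item If $c$ and $f$ are coprime forms, then the scheme $V(c,f)$ has degree $\deg c\cdot\deg f$ and its saturated ideal is $(c,f)$. These are the theorems of B\'ezout and Max Noether \cite[Sections 5.3 and 5.5]{Ful}.
\item If the elements of a vector space $W\subseteq S_m$ have no common factor, then $V(W)$ is zero-dimensional, and a general element of $W$ is coprime to any given nonzero form.
\item If $Z$ is zero-dimensional and $c$ is a nonzero form, the \emph{residual scheme} $\Res_cZ$ has saturated ideal $I_Z:c$. For a set of points it is just $Z\setminus V(c)$. Multiplication by $c$ identifies $S/(I_Z:c)$ with the kernel of $S/I_Z\to S/(I_Z,c)$, so
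\[
\deg Z=\deg(Z\cap V(c))+\deg\Res_cZ.
\]
\end{itemize}

\begin{lemma}\label{lem: bound}
Let $m\ge1$ and let $Y\subseteq\p^2$ be zero-dimensional. Assume that $\dim I_Y(m)\ge 3$ and that the forms in $I_Y(m)$ have no common factor. Then
\[
\deg Y\le m^2-m+1.
\]
If equality holds and $m\ge 3$, then $\dim I_Y(m)=3$ and $\dim I_Y(m+1)=8$.
\end{lemma}

\begin{proof}
If $I_Y(m-1)\neq0$, then $\deg Y\le m(m-1)$ by B\'ezout's theorem. So assume that $I_Y(m-1)=0$. Choose coordinates in which the line $x_2=0$ misses the finite set $V(I_Y(m))$. Let $A=S/(I_Y,x_2)$ and $a_t=\dim A_t$. Since $x_2$ is a nonzerodivisor modulo $I_Y$, we have
\[
a_0+\dots+a_t=\dim S_t-\dim I_Y(t).
\]
Hence the $a_t$ add up to $\deg Y$, and
\[
a_t=t+1\ \text{ for } t<m,\qquad a_m=m+1-\dim I_Y(m)\le m-2.
\]

We claim that from $t=m$ onwards the $a_t$ decrease strictly until they reach zero. Let $l=\alpha x_0+\beta x_1$ be nonzero. Some $f\in I_Y(m)$ does not vanish at the point $V(l,x_2)$, so $A/lA$ is a quotient of $S/(l,x_2,f)\cong\C[u]/(u^m)$. Thus multiplication by $l$ maps $A_t$ onto $A_{t+1}$ for every $t\ge m$, and $a_{t+1}\le a_t$. If $a_{t+1}=a_t>0$, then the determinant of this map is a form of positive degree in $(\alpha,\beta)$ with no nontrivial zero, which is impossible over $\C$. This proves the claim. Therefore
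\[
\deg Y\le\bigl(1+2+\dots+m\bigr)+\bigl((m-2)+(m-3)+\dots+1\bigr)=m^2-m+1.
\]
For $m\ge 3$, equality forces $a_m=m-2$ and $a_{m+1}=m-3$. Then $\dim I_Y(m)=3$ and $\dim I_Y(m+1)=3+(m+2)-a_{m+1}=8$.
\end{proof}

\begin{remark}
The sequence $(a_t)$ is the Castelnuovo function of $Y$, and its strict decrease in the absence of fixed components is classical; see \cite{Dav}. We proved it by the usual argument that a pencil of square matrices has a singular member. For finer bounds of du Plessis--Wall type on the base scheme of a net, see \cite{Mon}.
\end{remark}

For a triple $F=(f_0,f_1,f_2)$ we write $x\cdot F=x_0f_0+x_1f_1+x_2f_2$. The next lemma is well known; see \cite[Theorem 7.3.13]{Dol} or \cite[Lemma 3.9]{BGV}. We prove it with the standard homotopy formula.

\begin{lemma}\label{lem: curl}
A triple $F\in S_d^{\oplus3}$ satisfies $x\cdot F=0$ if and only if $F=x\times T$ for some tensor $T$ of order $d$.
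\end{lemma}

\begin{proof}
Clearly $x\cdot(x\times T)=0$. By Euler's identity, the $i$-th entry of $x\times\curl F$ is
\[
\sum_jx_j(\de_if_j-\de_jf_i)=\de_i(x\cdot F)-(d+1)f_i.
\]
So if $x\cdot F=0$, we can take $T=-\frac1{d+1}\curl F$.
\end{proof}

The last lemma adapts a step in the proof of \cite[Theorem 6.4]{BGV}.

\begin{lemma}\label{lem: independent}
Let $d\ge3$ and let $Z$ be a zero-dimensional scheme of degree $d^2-d+1$ satisfying condition \eqref{cond: curves} of Theorem \ref{thm: main}. If $F\in I_Z(d)^{\oplus3}$ is nonzero and $x\cdot F=0$, then the entries of $F$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise we may assume that $f_2=\alpha f_0+\beta f_1$ with $\alpha,\beta\in\C$. Then $l_0f_0+l_1f_1=0$, where $l_0=x_0+\alpha x_2$ and $l_1=x_1+\beta x_2$. Hence $f_0=l_1h$ and $f_1=-l_0h$ for a nonzero form $h$ of degree $d-1$. It follows that $\Res_hZ$ is contained in the point $V(l_0,l_1)$, so $\deg(Z\cap V(h))\ge (d-1)d$. This contradicts \eqref{cond: curves}.
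\end{proof}

\section{Characterization of zero-dimensional eigenschemes}\label{sec: characterization}

We now prove the two implications of Theorem \ref{thm: main}. Throughout this section, $d\ge3$ and $Z\subseteq\p^2$ is zero-dimensional of degree $d^2-d+1$.

\begin{proposition}\label{pro: necessary}
If $Z=E(T)$ for a tensor $T$ of order $d$, then $Z$ satisfies \eqref{cond: net}, \eqref{cond: lines} and \eqref{cond: curves}.
\end{proposition}

\begin{proof}
Let $F=(f_0,f_1,f_2)=x\times T$. The $f_i$ have no common factor, because $Z$ is finite. Given a curve $C=V(c)$ of degree $k\in\{1,\dots,d-1\}$, choose a linear combination $f$ of the $f_i$ which is coprime to $c$. Then $Z\cap C\subseteq V(c,f)$, so $\deg(Z\cap C)\le kd$. For $k=1$ this is \eqref{cond: lines}.

Suppose that $\deg(Z\cap C)=kd$. Then $V(c,f)=Z\cap C\subseteq Z$, and Noether's theorem gives $f_i=\alpha_if+cu_i$ with $\alpha_i\in\C$ and $u_i\in S_{d-k}$. The $\alpha_i$ are not all zero, since $c$ is not a common factor of the $f_i$. Now
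\[
0=x\cdot F\equiv(\alpha_0x_0+\alpha_1x_1+\alpha_2x_2)f\pmod c .
\]
As $c$ is coprime to $f$, it divides a nonzero linear form, so $k=1$. This proves \eqref{cond: curves}.

By Lemma \ref{lem: independent} the $f_i$ are linearly independent, so $\dim I_Z(d)\ge 3$. The equality case of Lemma \ref{lem: bound} now gives \eqref{cond: net}.
\end{proof}

\begin{proposition}\label{pro: sufficient}
If $Z$ satisfies \eqref{cond: net}, \eqref{cond: lines} and \eqref{cond: curves}, then $Z=E(T)$ for a tensor $T$ of order $d$.
\end{proposition}

\begin{proof}
Let $c$ be the greatest common divisor of the forms in $I_Z(d)$ and let $k=\deg c$. By \eqref{cond: net} we have $k\le d-1$. The scheme $Y=\Res_cZ$ satisfies $c\cdot I_Y(d-k)=I_Z(d)$, so Lemma \ref{lem: bound} applies to it with $m=d-k$. We obtain
\[
\deg(Z\cap V(c))=\deg Z-\deg Y\ge(d^2-d)-(m^2-m)=k(2d-k-1).
\]
For $k=1$ the right hand side is $2d-2>d$, against \eqref{cond: lines}. For $2\le k\le d-1$ it is at least $kd$, against \eqref{cond: curves}. Hence $k=0$, and the forms in $I_Z(d)$ have no common factor.

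The equality case of Lemma \ref{lem: bound} now shows that the linear map
\[
I_Z(d)^{\oplus3}\longrightarrow I_Z(d+1),\qquad F\longmapsto x\cdot F
\]
goes from a space of dimension $9$ to one of dimension $8$. Let $F\neq0$ be in its kernel. By Lemma \ref{lem: curl} we have $F=x\times T$ for a tensor $T$, and by Lemma \ref{lem: independent} the entries of $F$ are a basis of $I_Z(d)$. Thus $E(T)=V(I_Z(d))$ is a zero-dimensional scheme containing $Z$. Lemma \ref{lem: bound}, applied to $E(T)$, gives $\deg E(T)\le d^2-d+1=\deg Z$. Therefore $E(T)=Z$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\section{Eigenschemes of symmetric tensors}\label{sec: forms}

The same lemmas tell us how much of a tensor can be recovered from its eigenscheme. In the language of foliations, the following corollary is due to G\'omez-Mont and Kempf \cite{GK} in the reduced case, and to Campillo and Olivares \cite{CO} in general.

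\begin{corollary}\label{cor: unique}
Let $T$ and $T'$ be tensors of order $d\ge3$, with $E(T)$ zero-dimensional of degree $d^2-d+1$. Then $E(T')=E(T)$ if and only if $x\times T'=\lambda\,(x\times T)$ for some $\lambda\in\C^*$.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. Conversely, let $Z=E(T)=E(T')$, and view $F=x\times T$ and $F'=x\times T'$ as columns. By Proposition \ref{pro: necessary} and Lemma \ref{lem: independent}, the entries of $F$ are a basis of $I_Z(d)$, so $F'=MF$ for a constant matrix $M$. Let $\lambda$ be an eigenvalue of $M$. The entries of $F'-\lambda F$ are linearly dependent and $x\cdot(F'-\lambda F)=0$, so $F'=\lambda F$ by Lemma \ref{lem: independent}. Finally, $\lambda\ne0$ because $E(T')\neq\p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: forms}]
Suppose that $h\in S_d$ satisfies $x\times\nabla h=0$. Then the derivatives of $h$ along the real unit sphere vanish, so $h$ takes a constant value $\mu$ there. By homogeneity, $h=\mu q^{d/2}$ if $d$ is even. If $d$ is odd, then $h(-x)=-h(x)$ forces $\mu=0$ and $h=0$. Since $x\times\nabla q=0$, we conclude that $K$ is the kernel of $h\mapsto x\times\nabla h$.

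By Corollary \ref{cor: unique}, $E(g)=E(f)$ holds if and only if $g-\lambda f\in K$ for some $\lambda\in\C^*$. Hence $f\mapsto E(f)$ induces a generically injective rational map from $\p(S_d/K)$ to the $(d^2-d+1)$-th symmetric power of $\p^2$. Over $\C$, such a map is birational onto the closure of its image, which by definition is the variety in the statement.
\end{proof}

\begin{remark}
Theorem \ref{thm: forms} has been extended to any number of variables; see \cite{Tur} and \cite[Section 4]{BGV2}.
\end{remark}

\end{document}
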